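\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\acts}{\curvearrowright}
\newcommand{\cu}{\subseteq}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mscr}{\mathscr}
\newcommand{\s}{\sigma}
\newcommand{\CAT}{{\rm CAT(0)}}

\begin{document}

\title{A short proof of the convex core theorem for finite-rank median algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fioravanti proved that a finitely generated group acting without wall inversions on a finite-rank median algebra acts essentially on some nonempty invariant convex subset. We give a short proof, which obtains this subset in one step from an explicit set of halfspaces. We then recover his theorem that convex cores are nonempty.
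\end{abstract}

\maketitle

\section{Introduction.}

A \emph{median algebra} is a nonempty set $M$ with a symmetric ternary operation $m$ obeying the identities
\[m(x,x,y)=x,\qquad m(m(x,y,z),y,w)=m(x,y,m(z,y,w)).\]
Its \emph{rank} is the supremum of the integers $k$ such that the cube $\{0,1\}^k$, with coordinatewise majority, embeds in $M$ as a subalgebra. Real trees and finite-dimensional $\CAT$ cube complexes are the standard examples of finite rank.

We call $C\cu M$ \emph{convex} when $m(C,C,M)\cu C$. A \emph{wall} is a partition $M=\mf{h}\sqcup\mf{h}^*$ into two nonempty convex sets. These are the \emph{sides} of the wall, and sides of walls are known as \emph{halfspaces}. All actions in this note are by automorphisms of $(M,m)$.

\begin{defn}
Consider an action $G\acts M$.
\begin{enumerate}
\item A halfspace $\mf{h}$ is \emph{essential} if $g\mf{h}\subsetneq\mf{h}$ for some $g\in G$, and \emph{inessential} otherwise. The action is \emph{essential} if all halfspaces are.
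\item The action is \emph{minimal} if the only nonempty $G$--invariant convex subset is $M$.
\item A halfspace $\mf{h}$ is \emph{inverted} if $g\mf{h}=\mf{h}^*$ for some $g\in G$. The action is \emph{without wall inversions} if no halfspace is inverted.
\end{enumerate}
\end{defn}

Since $g\mf{h}\subsetneq\mf{h}$ is equivalent to $g^{-1}\mf{h}^*\subsetneq\mf{h}^*$, we may also speak of essential and inessential walls.

\medskip
{\bf Statement of results.}
Our purpose is to give a new proof of the main theorem of \cite{Fio}. In that paper, it leads to the semisimplicity of isometries and to a flat torus theorem for connected finite-rank median spaces.

\begin{thmintro}[Fioravanti]\label{main}
The following hold for every action $G\acts M$ without wall inversions on a median algebra of finite rank.
\begin{enumerate}
\item The action is minimal exactly when it is essential.
\item If $G$ is finitely generated, then $G$ preserves a nonempty convex subset $C\cu M$ on which it acts essentially.
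\end{enumerate}
\end{thmintro}

Fioravanti derives part~(2) from a result on two canonical convex subsets, the \emph{core} $\mc{C}(G)$ and the \emph{reduced core} $\overline{\mc{C}}(G)$, whose definitions we recall in Subsection~\ref{cores sect}. For us this result, \cite[Theorem~3.17]{Fio}, comes last.

\begin{corintro}[Fioravanti]\label{cores}
Let a finitely generated group $G$ act on a median algebra of finite rank. Then $\mc{C}(G)\neq\emptyset$. In the absence of wall inversions, also $\overline{\mc{C}}(G)\neq\emptyset$.
\end{corintro}

In a cube complex, minimal invariant convex subsets can be found by counting. The convex hull of an orbit of a finitely generated group has finitely many orbits of hyperplanes \cite{Roller}, and one makes this number as small as possible. See \cite[Proposition~3.5]{CS} and \cite[Lemma~3.2]{Woodhouse} for results of this kind, and \cite[Proposition~4.1]{Genevois} for quasi-median graphs. This count is unavailable in a general median algebra, where two points can be separated by uncountably many walls.

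The only earlier proof of Theorem~\ref{main}(2) that we know of is the original one, which has three stages. First, the cores are shown to be nonempty, by sorting halfspaces into dynamical types and determining the type of the intersection of a chain \cite[Lemmas~3.6 and~3.19--3.22]{Fio}. Next, actions with no essential halfspace are shown to fix a point, by a reduction to finite groups acting on finite $\CAT$ cube complexes \cite[Proposition~3.23]{Fio}. Finally, this fixed point theorem is applied to a quotient of the core, whose halfspaces have to be identified \cite[Lemma~3.11 and Proposition~3.24]{Fio}.

We replace the three stages with one construction inside $M$. Every inessential wall has a whole orbit on at least one of its sides. If only one side contains an orbit, we choose that side. If both do, we let two fixed orbits $Gx$ and $Gy$ decide: we choose the side containing $Gx$ if there is one, and the side containing $Gy$ otherwise. The chosen sides all belong to an explicit invariant set of halfspaces $\s$, which is closed under intersections of chains by the very form of its definition. Minimal elements of $\s$ are automatically inessential, so no analysis of limits is needed, and we take $C=\bigcap\s$. Quotient algebras, finite quotients of $G$, cube complexes and Dilworth's lemma play no role. We assume only the three facts listed in Subsection~\ref{facts sect}.

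The new ingredients are the pair of orbits in Lemma~\ref{two orbits} and the set $\s$ in Proposition~\ref{orientation}. Several supporting arguments are adapted from \cite{Fio}; they are credited where they occur and proved in full. In particular, part~(1) of Theorem~\ref{main} already has a short proof in \cite[Lemma~3.26]{Fio}, and ours is a rearrangement of it.

\medskip
{\bf Paper Outline.} Section~\ref{prelims sect} deals with sets of halfspaces and involves no group. The two parts of Theorem~\ref{main} are proved in Subsections~\ref{orbits sect} and~\ref{orientation sect}, and Corollary~\ref{cores} in Subsection~\ref{cores sect}.

\tableofcontents

\section{Preliminaries.}\label{prelims sect}

From now on, $M$ is a median algebra of rank $r<+\infty$.

\subsection{Standard facts.}\label{facts sect}

Two halfspaces $\mf{h},\mf{k}$ are \emph{transverse} if each of $\mf{h},\mf{h}^*$ meets each of $\mf{k},\mf{k}^*$. We use the following without proof.
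\begin{itemize}
\item \emph{Helly's lemma.} Finitely many nonempty convex sets that meet pairwise have a common point \cite[Theorem~2.2]{Roller}.
\item \emph{Separation.} Given disjoint nonempty convex sets $C_1,C_2$, there is a halfspace $\mf{h}$ with $C_1\cu\mf{h}$ and $C_2\cu\mf{h}^*$ \cite[Theorem~2.8]{Roller}.
\item \emph{The rank bound.} A set of pairwise-transverse halfspaces has at most $r$ elements \cite[Proposition~6.2]{Bow}.
\end{itemize}
By convention, the intersection of the empty set of halfspaces is $M$.

\subsection{Antichains and chains.}

A set of halfspaces is an \emph{antichain} if none of its elements properly contains another. The next lemma is the antichain case of \cite[Lemma~2.10]{Fio}, from which we borrow the idea of taking the median of three points.

\begin{lem}\label{antichain}
Let $\mc{A}$ be an antichain of pairwise-intersecting halfspaces.
\begin{enumerate}
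\item For each $p\in M$, the elements of $\mc{A}_p:=\{\mf{h}\in\mc{A}\mid p\notin\mf{h}\}$ are pairwise transverse. In particular, $\#\mc{A}_p\leq r$.
\item We have $\bigcap\mc{A}\neq\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
Distinct elements of $\mc{A}_p$ meet, their complements share the point $p$, and neither contains the other. This is part~(1).

Now take any $a\in M$. By part~(1) and Helly's lemma, we can choose $b\in\bigcap\mc{A}_a$ and then $c\in\bigcap(\mc{A}_a\cup\mc{A}_b)$. The sets $\mc{A}_a,\mc{A}_b,\mc{A}_c$ are pairwise disjoint. So each element of $\mc{A}$ contains at least two of $a,b,c$ and, being convex, it contains $m(a,b,c)$.
\end{proof}

A \emph{chain} is a nonempty set of halfspaces any two of which are nested. Let us call a set of halfspaces $\s$ \emph{closed} if $\bigcap\mscr{C}\in\s$ for every chain $\mscr{C}\cu\s$.

\begin{lem}\label{closed}
For each $p\in M$, the set $\s_p$ of all halfspaces containing $p$ is closed. Intersections and finite unions of closed sets are closed.
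\end{lem}
\begin{proof}
The intersection of a chain in $\s_p$ is convex and contains $p$. Its complement is a nested union of nonempty convex sets, hence nonempty and convex. Thus $\s_p$ is closed.

The statement on intersections is clear. Let $\s,\tau$ be closed and let $\mscr{C}\cu\s\cup\tau$ be a chain. If every element of $\mscr{C}$ contains an element of $\mscr{C}\cap\s$, then $\bigcap\mscr{C}=\bigcap(\mscr{C}\cap\s)\in\s$. Otherwise, there is $\mf{h}\in\mscr{C}$ such that all elements of $\mscr{C}$ contained in $\mf{h}$ lie in $\tau$, and then $\bigcap\mscr{C}\in\tau$.
\end{proof}

\section{Actions on finite-rank median algebras.}

Fix an action $G\acts M$. In Subsections~\ref{orbits sect} and~\ref{orientation sect}, we assume that
\begin{equation}\label{hyp}\tag{$\ast$}
\text{no inessential halfspace is inverted.}
\end{equation}
This holds, in particular, for actions without wall inversions.

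\subsection{Halfspaces and orbits.}\label{orbits sect}

An \emph{orbit} will always be the $G$--orbit of a point, while the elements of $G\mf{h}=\{g\mf{h}\mid g\in G\}$ are the \emph{translates} of the halfspace $\mf{h}$. Note that $\mf{h}$ is inessential if and only if $G\mf{h}$ is an antichain, and that $\mf{h}$ contains the orbit $Gp$ if and only if $p\in\bigcap G\mf{h}$.

For a finite subset $E\cu M$, we define:
\[\mc{K}(E):=\{\mf{h}\mid\text{every translate of $\mf{h}$ meets $E$}\}=\bigcap_{g\in G}\,\bigcup_{e\in E}\s_{ge}.\]
This set of halfspaces is $G$--invariant, and it is closed by Lemma~\ref{closed}. For a single point $p$, the set $\mc{K}(p):=\mc{K}(\{p\})$ consists of the halfspaces that contain $Gp$.

\begin{rmk}\label{minimal}
Let $\s$ be a closed, $G$--invariant set of halfspaces. By Zorn's lemma, each element of $\s$ contains a minimal element of $\s$. A minimal element is inessential, because all its translates lie in $\s$.
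\end{rmk}

\begin{lem}\label{one side}
If $\mf{h}$ is inessential, then $\mf{h}$ or $\mf{h}^*$ contains an orbit.
\end{lem}
\begin{proof}
If not, each of the antichains $G\mf{h}$ and $G\mf{h}^*$ has empty intersection. By Lemma~\ref{antichain}(2), there are $f,g\in G$ with $f\mf{h}\cap\mf{h}=\emptyset$ and $g\mf{h}^*\cap\mf{h}^*=\emptyset$. In other words, $f\mf{h}\cu\mf{h}^*\cu g\mf{h}$. Since $G\mf{h}$ is an antichain, both inclusions are equalities, contradicting~\eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
If the action is not essential, Lemma~\ref{one side} gives a halfspace $\mf{h}$ containing an orbit. Then $\bigcap G\mf{h}$ is a nonempty invariant convex set other than $M$, so the action is not minimal.

Conversely, let $C\subsetneq M$ be an invariant convex set containing a point $p$. Separating $C$ from a point outside it, we see that $\mc{K}(p)\neq\emptyset$. By Remark~\ref{minimal}, this set has an inessential element.
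\end{proof}

\subsection{Orienting the inessential walls.}\label{orientation sect}

We first find the two orbits that will break ties. Maximal invariant sets of pairwise-transverse walls also appear in \cite[Proposition~3.23]{Fio}, where they serve to locate a cube.

\begin{lem}\label{two orbits}
There are points $x,y\in M$ with the following property. If both sides of an inessential wall contain an orbit, then one of its sides contains $Gx$ or $Gy$.
\end{lem}
\begin{proof}
By the rank bound, there is a largest $G$--invariant set $\mc{U}$ of pairwise-transverse halfspaces, and it is finite (possibly empty). Helly's lemma provides points $x\in\bigcap_{\mf{u}\in\mc{U}}\mf{u}$ and $y\in\bigcap_{\mf{u}\in\mc{U}}\mf{u}^*$. As $\mc{U}$ is invariant, we have $Gx\cu\mf{u}$ and $Gy\cu\mf{u}^*$ for all $\mf{u}\in\mc{U}$.

Let $\mf{h}$ be inessential, with $Gp\cu\mf{h}$ and $Gq\cu\mf{h}^*$. The translates of $\mf{h}$ all contain $p$ and miss $q$, so they are pairwise transverse by Lemma~\ref{antichain}(1). If $\mf{h}$ were transverse to every element of $\mc{U}$, the same would hold for its translates, and $\mc{U}\sqcup G\mf{h}$ would contradict the choice of $\mc{U}$. So $\mf{h}$ is not transverse to some $\mf{u}\in\mc{U}$. This means that one of $\mf{h},\mf{h}^*$ contains $\mf{u}$ or $\mf{u}^*$, and hence $Gx$ or $Gy$.
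\end{proof}

For the rest of this subsection, suppose that $G$ has a finite generating set $S=S^{-1}$. Let $B\cu G$ be the finite set of elements of word length at most $r$. The next lemma takes the place of \cite[Lemmas~3.19 and~3.20]{Fio}, which use the same ball.

\begin{lem}\label{ball}
Let $\mf{h}$ be an inessential halfspace containing an orbit. If $\mf{h}$ meets an orbit $Gz$, then $\mf{h}\in\mc{K}(Bz)$.
\end{lem}
\begin{proof}
Consider $\mf{k}\in G\mf{h}$. Some translate of $\mf{k}$ contains $z$, so there is a shortest sequence $\mf{k}=\mf{k}_0,\dots,\mf{k}_n$ with $z\in\mf{k}_n$ and $\mf{k}_{i+1}=s_i\mf{k}_i$ for some $s_i\in S$. The halfspaces $\mf{k}_0,\dots,\mf{k}_{n-1}$ are then distinct and miss $z$. Since $\mf{h}$ contains an orbit, the elements of the antichain $G\mf{h}$ meet pairwise, and Lemma~\ref{antichain}(1) gives $n\leq r$. Hence $z\in b\mf{k}$ for some $b\in B$, and $b^{-1}z\in\mf{k}\cap Bz$.
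\end{proof}

We come to the main construction.

\begin{prop}\label{orientation}
Let $G$ be finitely generated and let $G\acts M$ satisfy~\eqref{hyp}. Then some nonempty, $G$--invariant, convex set $C\cu M$ lies on one side of each inessential wall.
\end{prop}
\begin{proof}
With $x,y$ as in Lemma~\ref{two orbits}, let $\s:=\tau_1\cup\tau_2\cup\tau_3$, where
\[\tau_1:=\mc{K}(x),\qquad \tau_2:=\mc{K}(Bx)\cap\mc{K}(y),\qquad \tau_3:=\bigcap_{z\in M}\mc{K}(Bz).\]
The set $\s$ is $G$--invariant and, by Lemma~\ref{closed}, it is closed. Let $\mc{A}$ be the antichain formed by its minimal elements.

\smallskip
{\bf Claim~1:} \emph{every inessential wall has a side in $\s$.}

\smallskip\noindent
\emph{Proof of Claim~1.} By Lemma~\ref{one side}, one side $\mf{h}$ contains an orbit. If $\mf{h}^*$ contains no orbit, then $\mf{h}$ meets every orbit, and $\mf{h}\in\tau_3$ by Lemma~\ref{ball}.

Suppose instead that both sides contain an orbit. If one of them contains $Gx$, it lies in $\tau_1$. Otherwise both sides meet $Gx$, so both lie in $\mc{K}(Bx)$ by Lemma~\ref{ball}. In that case one of them contains $Gy$ by Lemma~\ref{two orbits}, and it lies in $\tau_2$.
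\hfill$\blacksquare$

\smallskip
{\bf Claim~2:} \emph{any two halfspaces $\mf{h},\mf{k}\in\mc{A}$ intersect.}

\smallskip\noindent
\emph{Proof of Claim~2.} First, every element of $\mc{A}$ contains an orbit. For elements of $\tau_1\cup\tau_2$, this holds by definition. An element of $\mc{A}\cap\tau_3$ is inessential by Remark~\ref{minimal}, and its complement contains no orbit, so it contains an orbit by Lemma~\ref{one side}.

Up to swapping $\mf{h}$ and $\mf{k}$, there are now three cases. If $\mf{h}\in\tau_3$, then $\mf{h}$ meets every orbit, including one contained in $\mf{k}$. If $\mf{h}\in\tau_1$, then $\mf{h}$ contains $Gx$, which every element of $\s$ meets. If $\mf{h},\mf{k}\in\tau_2$, then both contain $y$.
\hfill$\blacksquare$

\smallskip
The set $C:=\bigcap\s$ is convex and $G$--invariant. By Claim~1, it lies on one side of each inessential wall. By Remark~\ref{minimal}, it equals $\bigcap\mc{A}$, which is nonempty by Claim~2 and Lemma~\ref{antichain}(2).
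\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Take $C$ as in Proposition~\ref{orientation}, and let $\mf{k}$ be a halfspace of the median algebra $C$. The identity $m(a,b,z)=m(a,b,m(a,b,z))$ shows that convex subsets of $C$ are convex in $M$. We can therefore separate $\mf{k}$ from $C\setminus\mf{k}$, obtaining a halfspace $\mf{h}$ of $M$ with $\mf{h}\cap C=\mf{k}$.

Both $\mf{h}$ and $\mf{h}^*$ meet $C$, so $\mf{h}$ is essential. Choose $g\in G$ with $g\mf{h}\subsetneq\mf{h}$; then $g\mf{k}\cu\mf{k}$. The convex sets $\mf{h}$, $g\mf{h}^*$ and $C=gC$ meet pairwise, so Helly's lemma yields a point of $\mf{k}\setminus g\mf{k}$. Hence $g\mf{k}\subsetneq\mf{k}$.
\end{proof}

This completes the proof of Theorem~\ref{main}. Two actions of the group of order $2$ illustrate the construction.

\begin{ex}
\begin{enumerate}
\item[]
\item Let $G$ act on $[-1,1]$ by $t\mapsto -t$. The halfspaces $[-1,0]$ and $[0,1]$ lie in $\tau_3$, so $C=\{0\}$.
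\item Let $G$ swap the coordinates $s,t$ of the open square $(0,1)^2$. Here $\tau_3=\emptyset$. We may take $\mc{U}=\{\{s\geq\frac12\},\{t\geq\frac12\}\}$ and $x=(a,b)$ with $\frac12\leq a<b<1$. Then $\bigcap\tau_1=[a,b]^2$, while $\tau_2$ contains $\{s\leq a\}$ and $\{t\leq a\}$. Thus $C$ consists of the fixed point $(a,a)$.
\end{enumerate}
\end{ex}

\subsection{The two cores.}\label{cores sect}

We no longer assume~\eqref{hyp}. Following \cite{Fio}, say that $\mf{h}$ \emph{faces} $\mf{k}$ when $\mf{h}^*\subsetneq\mf{k}$.

\begin{defn}
Let $\overline{\mc{H}}_{1/2}(G)$ be the set of inessential halfspaces that face one of their translates. Let $\mc{H}_{1/2}(G)$ be the set of halfspaces $\mf{h}$ with infinitely many translates, each of which equals $\mf{h}$, faces $\mf{h}$, or is transverse to $\mf{h}$. The \emph{core} and the \emph{reduced core} are, respectively,
\[\mc{C}(G):=\bigcap\mc{H}_{1/2}(G),\qquad \overline{\mc{C}}(G):=\bigcap\overline{\mc{H}}_{1/2}(G).\]
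\end{defn}

Inversions are handled by an observation from \cite[Remark~3.27]{Fio}.

\begin{lem}\label{finite index}
There is a subgroup $H\leq G$ of index at most $2^r$ such that $H\acts M$ satisfies~\eqref{hyp}.
\end{lem}
\begin{proof}
Let $\mc{W}$ be the set of inessential walls whose sides are inverted by $G$. If $\mf{h}\subsetneq\mf{k}$ were sides of such walls, with $f\mf{h}=\mf{h}^*$ and $g\mf{k}=\mf{k}^*$, we would have $g\mf{h}\subsetneq\mf{k}^*\subsetneq\mf{h}^*=f\mf{h}$, making $\mf{h}$ essential. Thus sides of distinct walls in $\mc{W}$ are transverse, and $\#\mc{W}\leq r$.

The group $G$ permutes the at most $2^r$ ways of choosing a side of each wall in $\mc{W}$. The stabiliser $H$ of one such choice inverts no halfspace that is inessential for $G$. Finally, $G$ and $H$ have the same inessential halfspaces: if $g\mf{h}\subsetneq\mf{h}$, then $g^n\mf{h}\subsetneq\mf{h}$ for all $n\geq 1$, and one of these powers lies in $H$.
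\end{proof}

\begin{proof}[Proof of Corollary~\ref{cores}]
Let $H$ be as in Lemma~\ref{finite index}, taking $H=G$ if there are no wall inversions. Having finite index in $G$, the group $H$ is finitely generated. Let $C$ be the set given by Proposition~\ref{orientation} for $H\acts M$.

Suppose that $\mf{h}$ is inessential and faces $g\mf{h}$ for some $g\in H$. Then $C\cu\mf{h}$, since the alternative $C\cu\mf{h}^*$ would give $C\cu\mf{h}^*\cap g\mf{h}^*=\emptyset$. When $H=G$, this shows that $C\cu\overline{\mc{C}}(G)$.

In general, every $\mf{h}\in\mc{H}_{1/2}(G)$ is inessential and $H\mf{h}$ is infinite. By the rank bound, some $g\mf{h}$ with $g\in H$ is neither equal nor transverse to $\mf{h}$, so these two halfspaces face each other. Hence $C\cu\mf{h}$, and we conclude that $C\cu\mc{C}(G)$.
\end{proof}

\begin{thebibliography}{Woo17}

\bibitem[Bow13]{Bow}
Brian H. Bowditch.
\newblock Coarse median spaces and groups.
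\newblock \emph{Pacific J. Math.}, 261(1):53--93, 2013.

\bibitem[CS11]{CS}
Pierre-Emmanuel Caprace and Michah Sageev.
\newblock Rank rigidity for CAT(0) cube complexes.
\newblock \emph{Geom. Funct. Anal.}, 21(4):851--891, 2011.

\bibitem[Fio24]{Fio}
Elia Fioravanti.
\newblock Convex cores for actions on finite-rank median algebras.
\newblock \emph{Ann. Inst. Fourier}, 74(5):1895--1942, 2024.
\newblock Numbered references are to arXiv:2101.03060.

\bibitem[Gen26]{Genevois}
Anthony Genevois.
\newblock Relative numbers of ends and quasi-median graphs.
\newblock arXiv:2604.06686, 2026.

\bibitem[Rol98]{Roller}
Martin Roller.
\newblock Poc sets, median algebras and group actions.
\newblock Habilitationsschrift, Universit\"at Regensburg, 1998. arXiv:1607.07747.

\bibitem[Woo17]{Woodhouse}
Daniel J. Woodhouse.
\newblock A generalized axis theorem for cube complexes.
\newblock \emph{Algebr. Geom. Topol.}, 17(5):2737--2751, 2017.
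\newblock Numbered references are to arXiv:1602.01952.

\end{thebibliography}

\end{document}
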